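\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ahilb}{A\operatorname{-Hilb}(\C^{3})}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}

\title{The McKay correspondence for $A$-Hilb $\C^3$\\ via monomial curves}
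\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A\subset\SL(3,\C)$ be a finite Abelian subgroup and set $Y=\ahilb$.
Craw proved that a recipe of Reid turns the tautological line bundles on $Y$
into a basis of $H^*(Y,\Z)$ indexed by the characters of $A$. We give a short
proof in which the fan of $Y$ is never calculated. Each compact exceptional
surface determines a monomial curve in $\C^3$, and the recipe lists the
weights in the minimal free resolution of that curve. Transported to $Y$, this
complex resolves an affine line that meets the given surface once and misses
all the others.

MSC 2020: primary 14E16; secondary 13D02, 14M25.
\end{abstract}

\section{Introduction}

Let $A\subset\SL(3,\C)$ be a finite Abelian subgroup. The scheme $Y=\ahilb$
parametrises \emph{$A$-clusters}, the invariant subschemes of $\C^3$ whose
coordinate ring is the regular representation of $A$. By a theorem of
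Nakamura~\cite{Nakamura}, it is a crepant resolution of $\C^3/A$, so it is
described by a triangulation $\Sigma$ of a lattice triangle. Each interior
vertex $v$ of $\Sigma$ defines a compact surface $D_v\subset Y$, and each
character $\chi$ of $A$ defines a tautological line bundle $\cR_\chi$ on $Y$.

In dimension two, the first Chern classes of the nontrivial tautological
bundles form a basis of $H^2$, by work of Gonzalez-Sprinberg and
Verdier~\cite{GSV}. In dimension three these classes satisfy relations, and
$H^4$ must also be accounted for. Reid~\cite{Reid} dealt with both points in
examples. His recipe marks the interior edges and vertices of $\Sigma$ with
characters, and builds a virtual bundle $\cV_v$ from the marks around each
interior vertex $v$ (the rules are stated in \S\ref{sec:marks} and
\S\ref{sec:recipe}). Craw~\cite{Craw} proved that this always succeeds:

\begin{theorem}[Craw]\label{thm:main}
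Reid's recipe can be carried out for every finite Abelian subgroup
$A\subset\SL(3,\C)$. Choose one character $\psi_v$ marking each interior
vertex $v$. Then:
\begin{enumerate}
\item[\textup{(i)}] each nontrivial character marks either a single vertex or
a nonempty connected set of edges, and not both;
\item[\textup{(ii)}] each $\cV_v$ has rank zero and trivial determinant, and
the equations $\det\cV_v=\cO_Y$ generate all relations in $\Pic(Y)$ between
the $\cR_\chi$ with $\chi$ nontrivial;
\item[\textup{(iii)}] the classes $c_2(\cV_v)$ form the basis of $H^4(Y,\Z)$
dual to the surfaces $D_v$;
\item[\textup{(iv)}] the classes $c_1(\cR_\chi)$, for $\chi$ nontrivial and
different from every $\psi_v$, form a basis of $H^2(Y,\Z)$.
\end{enumerate}
Sending the trivial character to $1$, each $\psi_v$ to $c_2(\cV_v)$ and every
other $\chi$ to $c_1(\cR_\chi)$ therefore gives a bijection
\[
\big\{\text{irreducible representations of }A\big\}\;\longleftrightarrow\;
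\text{basis of }H^*(Y,\Z).
\]
\end{theorem}

The proof in \cite{Craw} starts from the Craw--Reid algorithm~\cite{CrawReid},
which calculates $\Sigma$ and the coordinates on every chart. It assembles the
marks into a fundamental domain in the McKay quiver, and then checks the
relations and the intersection numbers separately for four types of vertex. It
also uses the basis of $K$-theory found by Ito and Nakajima~\cite{IN}. The
recipe has since been lifted to the derived category
\cite{CL,Logvinenko,CCL} and extended to dimer models~\cite{CHT}. The
relations in $\Pic(Y)$ are tied to the derived version by Gale
duality~\cite{CrawGale}, and Craw, Lin and Yamagishi~\cite{CLY} recently
proved the purity statement of the derived version for all finite subgroups of
$\SL(3,\C)$. We do not know of a second proof of the whole of
Theorem~\ref{thm:main} in this literature.

Our proof needs no description of $\Sigma$, no basis of $K$-theory and no
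derived equivalence. Beyond standard algebraic geometry, its only input is
that $Y$ is a crepant resolution. The idea is to begin with an evident basis
dual to the surfaces $D_v$. An interior vertex $v$ is a one-parameter subgroup
of the torus of $Y$, and its closure $L_v\cong\mathbb{A}^1$ meets $D_v$ once
and meets no other toric divisor. The clusters parametrised by $L_v$ sweep out
a monomial curve in $\C^3$, possibly reducible. The minimal free resolution of
this curve has length two, and it induces a resolution of $\cO_{L_v}$ by duals
of tautological bundles. Its determinant is Reid's relation, and its second
Chern class gives
\[
c_2(\cV_v)=[L_v].
\]

We resolve the curve in \S\ref{sec:marks} and use the result to mark the
vertices. Part (i) follows in \S\ref{sec:once} from convexity and Euler's
formula. In \S\ref{sec:recipe} we check that our marks are Reid's; this is the
only place where interior vertices are divided into types, and the
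construction of the basis does not depend on it. The remaining parts are
proved in \S\ref{sec:relations} and \S\ref{sec:basis}.

\medskip
\noindent\textbf{Attribution\ } The use of minimal monomials to describe $Y$
is due to Nakamura and Reid, and Lemma~\ref{lem:edge} is a form of Nakamura's
$G$-igsaw transformation. The convexity arguments of \S\ref{sec:once} are
related to \cite[Lemma~5.3]{Craw}, and the closing rank count is that of
\cite[Proposition~6.3]{Craw}. Definition~\ref{def:mark} rephrases the
description of vertex marks by socles \cite{Craw,CrawIshii,CHT}. The graphs
$K_\chi(v)$ are squarefree divisor complexes in the sense of Bruns and
Herzog~\cite{BH}, and the algebra in \S\ref{sec:recipe} follows Herzog's
treatment of monomial space curves~\cite{Herzog}. The use of Serre duality in
\S\ref{sec:relations} is taken from Bridgeland, King and Reid~\cite{BKR}, and
the vanishing divisors in \S\ref{sec:basis} are those studied by Cautis and
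Logvinenko~\cite{CL}. What appears to be new is the identification of Reid's
virtual bundles with resolutions of monomial curves, together with the count
in Proposition~\ref{prop:once}.

\section{Tautological bundles and minimal monomials}\label{sec:minimal}

Let $A$ act diagonally on $S=\C[x,y,z]$, and put $t=xyz$. The \emph{weight} of
a monomial is the character by which $A$ acts on it. Every character is the
weight of some monomial, and $t$ is invariant. Let $M$ be the lattice of
invariant Laurent monomials and $N\supset\Z^3$ its dual. A point
$p\in\mathbb{R}^3$ gives $m=x^ay^bz^c$ the \emph{degree}
$p(m)=ap_1+bp_2+cp_3$. The \emph{junior simplex} $\Delta$ is the triangle
whose corners are the unit vectors $e_1,e_2,e_3$, so $p(t)=1$ on $\Delta$.

We take as known that the Hilbert--Chow morphism $\varphi\colon Y\to\C^3/A$ is
a projective crepant resolution \cite{Nakamura,BKR}. It is equivariant for the
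torus, so the fan of $Y$ is the cone over a triangulation $\Sigma$ of $\Delta$
in which the vertices of each triangle form a basis of $N$. There are
$[N:\Z^3]=|A|$ triangles. Each vertex $w$ defines a toric divisor $D_w$, and
\begin{equation}\label{eq:divt}
\operatorname{div}(t)=\textstyle\sum_w D_w .
\end{equation}
A vertex or edge is \emph{interior} if it is not contained in $\partial\Delta$.

The universal cluster gives a quotient $\cR=\bigoplus_\chi\cR_\chi$ of
$S\otimes\cO_Y$, where the line bundle $\cR_\chi$ is generated by the monomials
of weight $\chi$. The invariant summand is $\cO_Y$. A triangle $\tau$ defines
a chart $U_\tau\cong\C^3$ whose origin is a cluster with monomial ideal. Exactly
one monomial $r_{\chi,\tau}$ of each weight $\chi$ lies outside this ideal.
The zero locus of the section $r_{\chi,\tau}$ is closed, is torus-invariant
and misses the origin, so $r_{\chi,\tau}$ generates $\cR_\chi$ on all of
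$U_\tau$.

For $p\in\Delta$, call a monomial \emph{$p$-minimal} if no monomial of the
same weight has smaller degree. Write $P_\chi(p)$ for the set of $p$-minimal
monomials of weight $\chi$.

\begin{lemma}\label{lem:min}
Let $p\in\Delta$.
\begin{enumerate}
\item[\textup{(i)}] If $p\in\tau$ then $r_{\chi,\tau}\in P_\chi(p)$. Also
$P_\chi(p)\subset P_\chi(q)$ for each $q$ in the smallest closed cell of
$\Sigma$ containing $p$.
\item[\textup{(ii)}] Every divisor of a $p$-minimal monomial is $p$-minimal,
and $t$ is not $p$-minimal. If $p\notin\partial\Delta$, a $p$-minimal monomial
has no proper divisor of the same weight.
\item[\textup{(iii)}] If $m,m'\in P_\chi(p)$ and a monomial $n$ of weight
$\chi$ divides $mm'$, then $n\in P_\chi(p)$.
\item[\textup{(iv)}] Suppose that $m\in P_\chi(p)$ is prime to $x$ and that
$q\neq p$ lies on the segment $pe_1$. Then $m\in P_\chi(q)$, and every element
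of $P_\chi(q)$ is prime to $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m$ of weight $\chi$, the function $m/r_{\chi,\tau}$ is regular on
$U_\tau$, so its degree is nonnegative on $\tau$. If the degree vanishes at
$p$, it vanishes on the smallest face of $\tau$ containing $p$. This gives
(i). Part (ii) is immediate from the definition. In (iii), the monomials $n$
and $mm'/n$ both have weight $\chi$, and their degrees add up to twice the
minimum. In (iv), write $q=\lambda p+\mu e_1$ with $\lambda\geq0$ and $\mu>0$.
Then $m$ minimises both summands, whereas a multiple of $x$ does not minimise
the second.
\end{proof}

Let $K_\chi(p)$ be the set of squarefree monomials that divide some element of
$P_\chi(p)$. This is a simplicial complex on the variables, and it does not
contain $t$. We regard it as a graph with \emph{nodes} among $x,y,z$ and
\emph{links} among $xy,yz,xz$. For nontrivial $\chi$ there is at least one
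node, so $K_\chi(p)$ is a tree, or is disconnected, or is the \emph{cycle}
with all three links. For trivial $\chi$ and $p\notin\partial\Delta$ there are
no nodes.

\section{Decorating $\Sigma$ with syzygies}\label{sec:marks}

Let $l$ be an interior edge. Write a generator of the rank one lattice
$M\cap l^\perp$ as $m/m'$, where $m$ and $m'$ are coprime monomials. We call
$m:m'$ the \emph{ratio} of $l$. Reid's rule for edges is to \emph{mark} $l$
with the common weight of $m$ and $m'$.

\begin{lemma}\label{lem:edge}
Let $p$ be the midpoint of $l$. Then $\chi$ marks $l$ if and only if
$K_\chi(p)$ is disconnected. In that case $\chi$ is nontrivial and
$P_\chi(p)=\{m,m'\}$.
\end{lemma}

\begin{proof}
Neither $m$ nor $m'$ equals $1$, because $p(m)=p(m')$ and
$p\notin\partial\Delta$. By Lemma~\ref{lem:min}(i), the quotient of two
$p$-minimal monomials of equal weight is a power of $m/m'$. The two triangles
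$\tau,\tau'$ containing $l$ define different clusters, so
$r_{\psi,\tau}\neq r_{\psi,\tau'}$ for some $\psi$. One of these $p$-minimal
monomials is then divisible by $m$ and the other by $m'$. Hence $m$ and $m'$
are $p$-minimal. Since $m(m'/m)^k$ is a monomial only for $k=0,1$, their
weight $\chi$ has $P_\chi(p)=\{m,m'\}$, and $K_\chi(p)$ is disconnected.

Conversely, elements of $P_\chi(p)$ supported on different components of
$K_\chi(p)$ are coprime, so they are $m^k$ and $(m')^k$ for some $k\geq1$. If
$k\geq2$, then $m^{k-1}m'\in P_\chi(p)$ would join the two components. Thus
$k=1$.
\end{proof}

\begin{definition}\label{def:mark}
A character $\chi$ \emph{marks} an interior vertex $v$ if $K_\chi(v)$ is the
cycle. For nontrivial $\chi$, let $g_\chi(v)$ be one less than the number of
components of $K_\chi(v)$.
\end{definition}

Fix an interior vertex $v$, and grade $S$ by weight and $v$-degree together.
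Write $m\equiv m'$ if two monomials have the same bidegree. The differences
$m-m'$ with $m\equiv m'$ span an ideal $I_v$. We set $B_v=S/I_v$; this is the
coordinate ring of our monomial curve. Let $S(-\chi)$ denote the free module
on one generator of weight $\chi$.

\begin{proposition}\label{prop:res}
The ring $B_v$ is a free $\C[t]$-module with one generator of each weight. Its
minimal free resolution over $S$ has the form
\begin{equation}\label{eq:res}
0\to\bigoplus_{\chi\text{ marks }v}S(-\chi)\to
\bigoplus_{\chi\text{ nontrivial}}S(-\chi)^{\oplus g_\chi(v)}\to S\to B_v\to0 .
\end{equation}
In particular,
\begin{equation}\label{eq:rank}
\textstyle\sum_\chi g_\chi(v)=1+\#\{\chi\text{ marking }v\}\geq2 .
\end{equation}
\end{proposition}

\begin{proof}
The ring $B_v$ is one-dimensional in each bidegree that contains a monomial.
Since $v\in N$, the degrees of monomials of a given weight differ by integers,
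and $v(t)=1$. So for any $m\in P_\chi(v)$, the elements $t^km$ with $k\geq0$
form a basis of the part of $B_v$ of weight $\chi$.

The variables have positive degree, so there is a minimal graded resolution.
Its generators are counted by $\Tor^S_i(B_v,\C)$, the homology of the Koszul
complex of $x,y,z$ on $B_v$. In a given bidegree, the Koszul complex has one
basis vector for each squarefree monomial dividing some monomial of that
bidegree, and it is the augmented chain complex of the simplicial complex that
these form. In the bidegree of $t^km$, the simplicial complex is a solid
triangle if $k>0$ and is $K_\chi(v)$ if $k=0$. The part of $\Tor_i$ of weight
$\chi$ is therefore $\widetilde H_{i-1}(K_\chi(v),\C)$, which gives
\eqref{eq:res}. Comparing ranks gives the equality in \eqref{eq:rank}, and the
inequality holds because $I_v$ has height two.
\end{proof}

\begin{example}
For the group $\frac1{11}(1,2,8)$, write $\chi_i$ for the weight of $x^i$. At
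$v=\frac1{11}(a,b,c)$ we have $B_v=\C[\theta^a,\theta^b,\theta^c]$. All five
curves are complete intersections, so the weight of the syzygy is the product
of the weights of the two equations (compare \cite[Example~3.6]{Craw}):
\[
\begin{array}{c|c|c|c}
11v & \text{generators of }I_v & \text{weights} & \text{mark on }v\\ \hline
(1,2,8) & y-x^2,\ z-x^8 & \chi_2,\ \chi_8 & \chi_{10}\\
(2,4,5) & y-x^2,\ z^2-x^5 & \chi_2,\ \chi_5 & \chi_7\\
(3,6,2) & y-x^2,\ y-z^3 & \chi_2,\ \chi_2 & \chi_4\\
(6,1,4) & x-y^6,\ z-y^4 & \chi_1,\ \chi_8 & \chi_9\\
(7,3,1) & x-z^7,\ y-z^3 & \chi_1,\ \chi_2 & \chi_3
\end{array}
\]
\end{example}

\begin{example}
For the group $\frac1{30}(25,2,3)$, the variables have weights
$\chi_{25},\chi_2,\chi_3$. At $v=\frac1{30}(5,16,9)$ the ideal $I_v$ has three
generators $x^5-yz$, $y^2-xz^3$ and $z^4-x^4y$, of weights
$\chi_5,\chi_4,\chi_{12}$. The two syzygies lie in the bidegrees of
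$x^5y\equiv y^2z\equiv xz^4$ and $yz^4\equiv x^5z^3\equiv x^4y^2$. Thus
$\chi_7$ and $\chi_{14}$ mark $v$, as in \cite[Example~3.7]{Craw}.
\end{example}

\section{Each character is used once}\label{sec:once}

\begin{lemma}\label{lem:vertex}
If $\chi$ marks an interior vertex $v$, then $K_\chi(p)$ is a tree for every
other point $p\in\Delta$. In particular, $\chi$ marks no other vertex and no
edge, and $g_\chi(w)=0$ for every interior vertex $w$.
\end{lemma}

\begin{proof}
Permute the variables so that $p_1/v_1\geq p_2/v_2\geq p_3/v_3$. Put
$\lambda=p_2/v_2$ and $u=p-\lambda v$, so that $u_1\geq u_2=0\geq u_3$. Since
$K_\chi(v)$ is the cycle, $P_\chi(v)$ contains some $m=y^bz^c$ with $b,c>0$.
If $u_3=0$, then $p$ lies on the segment $ve_1$, and $K_\chi(p)$ is the single
link $yz$ by Lemma~\ref{lem:min}(iv). If $u_3<0$, then every $n\in P_\chi(p)$
satisfies
\[
u(n)=p(n)-\lambda v(n)\leq p(m)-\lambda v(m)=cu_3<0,
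\]
so $z$ divides $n$. The graph $K_\chi(p)$ is then a cone with apex $z$, and
hence a tree.
\end{proof}

For an interior vertex $v$, let $\nu_\chi(v)$ be the number of edges at $v$
marked with $\chi$.

\begin{lemma}\label{lem:chain}
Let $\chi$ be nontrivial. Any two edges marked with $\chi$ are joined, through
interior vertices, by a path of edges marked with $\chi$. Moreover,
$\nu_\chi(v)-1\leq g_\chi(v)$ for every interior vertex $v$.
\end{lemma}

\begin{proof}
Let $p\neq p'$ be the midpoints of two edges marked with $\chi$. We first show
that their ratios share a term which is a power of a single variable. Each
ratio has such a term, because its two terms are coprime. If these two powers
involve the same variable, they are equal by Lemma~\ref{lem:min}(ii). If not,
we may assume by symmetry that
\[
P_\chi(p)=\{x^d,\,y^bz^c\},\qquad P_\chi(p')=\{y^e,\,x^az^f\},\qquad f\leq c .
\]
Lemma~\ref{lem:min}(ii) gives $a\leq d$, so $x^az^f$ divides
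$x^d\cdot y^bz^c$. By Lemma~\ref{lem:min}(iii) it equals $x^d$ or $y^bz^c$,
and in either case it is a shared power of one variable.

Rename the variables so that the shared term is $x^d$, and set
\[
Q=\{q\in\Delta\mid x^d\in P_\chi(q)\}.
\]
This set is convex, is a union of closed cells of $\Sigma$, and contains the
side $e_2e_3$. By Lemma~\ref{lem:min}(i), a point
$q\in Q\smallsetminus\partial\Delta$ lies on $\partial Q$ exactly when
$P_\chi(q)$ contains a second monomial. So $p$ and $p'$ lie on the arc of
$\partial Q$ from $e_2$ to $e_3$ that is complementary to that side. Let $q$
be a point of this arc between $p$ and $p'$. Convexity implies:
\begin{quote}
$(*)$ a supporting line of $Q$ through $q$ and one of $e_2,e_3$ contains the
arc from $q$ to that corner, and so contains $p$ or $p'$.
\end{quote}
Applying $(*)$ to the sides $e_1e_2$ and $e_1e_3$ shows that
$q\notin\partial\Delta$. Suppose that $P_\chi(q)$ contains $n=x^iy^j$ with
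$i,j>0$. The line on which $n$ and $x^d$ have equal degree supports $Q$ and
passes through $q$ and $e_3$. By $(*)$, the monomial $n$ lies in $P_\chi(p)$
or $P_\chi(p')$. This is impossible, as each of these sets consists of $x^d$
and a monomial prime to $x$. The link $xz$ is excluded in the same way, using
$e_2$. Thus $x$ is an isolated node of $K_\chi(q)$, and since $P_\chi(q)$
contains a second monomial, $K_\chi(q)$ is disconnected. By
Lemma~\ref{lem:edge}, the arc supplies the required path.

If the two edges meet at $v$, take $q=v$. Then $K_\chi(v)$ is disconnected,
and the variable of the shared term is an isolated node. At most two edges at
$v$ lie on $\partial Q$, so different pairs of edges give different isolated
nodes. Hence $\nu_\chi(v)\leq3$, with $g_\chi(v)\geq1$ if $\nu_\chi(v)=2$ and
$g_\chi(v)=2$ if $\nu_\chi(v)=3$.
\end{proof}

\begin{proposition}\label{prop:once}
Each nontrivial character $\chi$ marks either a single vertex or a nonempty
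connected set of edges, and not both. For every interior vertex $v$,
\begin{equation}\label{eq:g}
g_\chi(v)=\max\{\nu_\chi(v)-1,\,0\}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\chi$ marks $E_\chi$ edges and $V_\chi$ vertices, and put
$\epsilon_\chi=E_\chi+V_\chi-\sum_vg_\chi(v)$. If $\chi$ marks nothing then
$\epsilon_\chi\leq0$. If it marks a vertex then $\epsilon_\chi=1$ and
\eqref{eq:g} holds, by Lemma~\ref{lem:vertex}. Otherwise $V_\chi=0<E_\chi$.
Take disjoint copies of the edges marked with $\chi$ and glue them back
together at the interior vertices. Gluing at $v$ lowers the number of
components by at most $\max\{\nu_\chi(v)-1,0\}$, so Lemma~\ref{lem:chain}
gives
\[
\epsilon_\chi\leq E_\chi-\textstyle\sum_v\max\{\nu_\chi(v)-1,0\}\leq1 .
\]
On the other hand, \eqref{eq:rank} and Euler's formula for $\Sigma$ give
\[
\sum_{\chi\text{ nontrivial}}\epsilon_\chi
=\#\{\text{interior edges}\}-\#\{\text{interior vertices}\}=|A|-1 .
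\]
So every $\epsilon_\chi$ equals $1$. Hence every nontrivial character marks
something, and equality above forces \eqref{eq:g}.
\end{proof}

\section{How to recover Reid's recipe}\label{sec:recipe}

The next result shows that Definition~\ref{def:mark} reproduces Reid's rules
for vertices, as given in \cite[Lemmas~3.1--3.4]{Craw}. Our second case covers
the two middle cases of that paper, where the rule is the same.

\begin{proposition}\label{prop:recipe}
At an interior vertex $v$, exactly one of the following holds.

\smallskip\noindent\textup{\textsc{Case 1:}} The valency is three, one
character $\chi$ marks all three edges, and the mark on $v$ is $\chi^2$.

\smallskip\noindent\textup{\textsc{Case 2:}} Two characters $\chi,\chi'$ each
mark two edges at $v$, no other character is repeated there, and the mark on
$v$ is $\chi\chi'$.

\smallskip\noindent\textup{\textsc{Case 3:}} The edges at $v$ form three
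straight lines, marked with distinct characters $\chi,\chi',\chi''$, and $D_v$
is the del Pezzo surface of degree six. The marks on $v$ are the weights
$\psi,\psi'$ of the coprime triples of monomials that define the two
contractions $D_v\to\mathbb{P}^2$, and $\psi\psi'=\chi\chi'\chi''$.
\end{proposition}

\begin{proof}
A disconnected graph $K_\chi(v)$ has at least $g_\chi(v)$ isolated nodes, with
equality only when it consists of a node and the opposite link. If $x$ is such
a node, then $P_\chi(v)$ contains a power $x^d$. This is the least power of
$x$ equivalent to another monomial, for if $x^i\equiv n\neq x^i$ with $i<d$,
then $x^{d-i}n$ would link $x$ to another node. So each variable is isolated
in at most one disconnected $K_\chi(v)$. With \eqref{eq:rank}, this shows that
the number $\sum_\chi g_\chi(v)$ of generators of $I_v$ is two or three.

Suppose there are two generators. Then \eqref{eq:res} is their Koszul complex,
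so the mark on $v$ is the product of their weights. If the weights differ,
\eqref{eq:g} gives Case~2. If both equal $\chi$, then $\chi$ marks three edges
at $v$, and $P_\chi(v)=\{x^d,y^e,z^f\}$ and $I_v=(x^d-y^e,\,y^e-z^f)$. The
ratio of any edge at $v$ has a term that is a power of one variable, say
$x^i$. This is $v$-minimal and equivalent to a monomial prime to $x$, so $d$
divides $i$. Now $x^{3d}\equiv x^dy^ez^f$ is not $v$-minimal, while the weight
of $x^{2d}$ marks $v$ and hence marks no edge. So $i=d$, and we are in Case~1.

Suppose there are three generators. Then there are distinct characters
$\chi,\chi',\chi''$ whose graphs each consist of a node and the opposite link.
They give equivalences of $v$-minimal monomials
\begin{equation}\label{eq:three}
x^d\equiv y^bz^c,\qquad y^e\equiv x^az^{c'},\qquad z^f\equiv x^{a'}y^{b'},
\end{equation}
with all exponents positive. Since $x^{d+1}\equiv xy^bz^c$ is not $v$-minimal,
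$x^d$ is the only $v$-minimal power of $x$ equivalent to another monomial, and
likewise for $y^e$ and $z^f$. This has two consequences. First, every edge at
$v$ is marked with $\chi$, $\chi'$ or $\chi''$, and each of these marks two
edges by \eqref{eq:g}. Second, $P_\chi(v)=\{x^d,y^bz^c\}$, because cancelling
the common factor from two distinct elements prime to $x$ would give
$y^e\equiv z^f$; the same goes for $\chi'$ and $\chi''$. Thus the binomials
from \eqref{eq:three} generate $I_v$, and edges at $v$ with the same mark have
the same ratio, so they form a straight line.

A smooth complete fan made of three lines is that of the del Pezzo surface of
degree six. The primitive normals $\xi=x^d/y^bz^c$, $\eta=y^e/x^az^{c'}$ and
$\zeta=z^f/x^{a'}y^{b'}$ to the lines therefore satisfy a relation
$\xi^{\pm1}\eta^{\pm1}\zeta^{\pm1}=1$. The signs of the exponents force
$\xi\eta\zeta=1$, that is, $d=a+a'$, $e=b+b'$ and $f=c+c'$. So the generators
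of $I_v$ are the $2\times2$ minors of
\[
\begin{pmatrix}x^a&y^{b'}&z^c\\ y^b&z^{c'}&x^{a'}\end{pmatrix}.
\]
As $I_v$ has height two, the Hilbert--Burch theorem
\cite[Theorem~20.15]{Eisenbud} says that the two rows form a basis of the
syzygies. Their weights $\psi,\psi'$ are those of the triples
\begin{align*}
(x^dy^{b'}:y^ez^c:x^az^f)&=(1:\xi^{-1}:\zeta),\\
(y^bz^f:x^dz^{c'}:x^{a'}y^e)&=(1:\xi:\zeta^{-1}),
\end{align*}
which define the two contractions to $\mathbb{P}^2$. Finally,
$x^az^f\cdot x^{a'}y^e=x^dy^ez^f$ gives $\psi\psi'=\chi\chi'\chi''$. This is
Case~3.
\end{proof}

\section{Relations in the Picard group}\label{sec:relations}

For an interior vertex $v$, set
\[
\cE_v=\bigoplus_\chi\cR_\chi^{\oplus g_\chi(v)},\qquad
\cF_v=\bigoplus_{\chi\text{ marks }v}\cR_\chi,\qquad
\cV_v=\cE_v\ominus(\cF_v\oplus\cO_Y).
\]
By \eqref{eq:rank}, $\cV_v$ has rank zero. In the three cases of
Proposition~\ref{prop:recipe}, equation \eqref{eq:g} gives
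\[
\begin{array}{c|c|c|c}
 & \text{Case 1} & \text{Case 2} & \text{Case 3}\\ \hline
\cE_v & \cR_\chi\oplus\cR_\chi & \cR_\chi\oplus\cR_{\chi'}
      & \cR_\chi\oplus\cR_{\chi'}\oplus\cR_{\chi''}\\
\cF_v & \cR_{\chi^2} & \cR_{\chi\chi'} & \cR_\psi\oplus\cR_{\psi'}
\end{array}
\]
so $\cV_v$ is Reid's virtual bundle, as listed in \cite[\S7]{Craw}.

By Proposition~\ref{prop:res}, the map $\Spec B_v\to\Spec\C[t]=\mathbb{A}^1$
is a flat family of clusters. It defines a morphism
$\gamma\colon\mathbb{A}^1\to Y$. This is a section of
$t\colon Y\to\mathbb{A}^1$, and hence a closed embedding; let $L_v$ be its
image. Every invariant monomial $m$ equals $t^{v(m)}$ in $B_v$, so $\gamma$
extends the one-parameter subgroup $v$ of the torus. The point $\gamma(0)$
therefore lies in the open orbit of $D_v$. By \eqref{eq:divt}, the line $L_v$
meets $D_v$ transversally at this point and meets no other toric divisor.

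\begin{theorem}\label{thm:line}
There is an exact sequence of sheaves on $Y$
\[
0\longrightarrow\cF_v^\vee\longrightarrow\cE_v^\vee\longrightarrow\cO_Y
\longrightarrow\cO_{L_v}\longrightarrow0 .
\]
\end{theorem}

\begin{proof}
Apply $\Hom_S(-,\cR)^A$ to the free modules in \eqref{eq:res}. The result is a
complex of vector bundles
\begin{equation}\label{eq:complex}
\cO_Y\xrightarrow{\ \alpha\ }\cE_v\xrightarrow{\ \beta\ }\cF_v ,
\end{equation}
where the components of $\alpha$ are the generators of $I_v$.

\emph{The zero scheme of $\alpha$ is $L_v$.} Clearly $\alpha$ vanishes on
$L_v$. Conversely, let $Z$ be a family of clusters over a $\C$-algebra $C$ on
which $\alpha$ vanishes. The invariant $t$ acts on $\cO_Z$ by an element
$c\in C$, so $\cO_Z$ is a quotient of $(B_v\otimes C)/(t-c)$. Both are locally
free of rank $|A|$ over $C$, so they are equal. Thus $\Spec C\to Y$ factors
through $\gamma$.

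\emph{The map $\beta$ is surjective away from $L_v$.} At a cluster $Z$, its
cokernel is $\Ext^2_S(B_v,\cO_Z)^A$. Let $c\in\C$ be the value of $t$ on $Z$
and put $Z'=\gamma(c)$, so that
\[
0\longrightarrow B_v\xrightarrow{\ t-c\ }B_v\longrightarrow\cO_{Z'}
\longrightarrow0
\]
is exact. Since $t-c$ annihilates $\cO_Z$, the long exact sequence gives an
injection
\[
\Ext^2_S(B_v,\cO_Z)^A\hookrightarrow\Ext^3_S(\cO_{Z'},\cO_Z)^A\cong
\big(\Hom_S(\cO_Z,\cO_{Z'})^A\big)^* .
\]
The isomorphism is Serre duality for modules of finite length, which is
equivariant because $A$ preserves $dx\wedge dy\wedge dz$. A nonzero
equivariant map $\cO_Z\to\cO_{Z'}$ sends $1$ to a nonzero constant. This
forces $Z'\subset Z$, and so $Z=Z'$ by length. The cokernel therefore vanishes
when $Z\notin L_v$.

By \eqref{eq:rank}, it follows that \eqref{eq:complex} is a short exact
sequence of vector bundles away from $L_v$, and so is its dual. In particular
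$\beta^\vee$ is injective. A local section of $\ker\alpha^\vee$ lifts uniquely
to $\cF_v^\vee$ away from $L_v$, and the lift extends across $L_v$ because
$L_v$ has codimension two. Finally, the cokernel of $\alpha^\vee$ is
$\cO_{L_v}$ by the first step.
\end{proof}

\begin{corollary}\label{cor:dual}
We have $\det\cE_v\cong\det\cF_v$ and $c_2(\cV_v)=[L_v]$. Hence
$\int_{D_w}c_2(\cV_v)=\delta_{vw}$ for all interior vertices $v$ and $w$.
\end{corollary}

\begin{proof}
The two determinants are isomorphic away from $L_v$, and hence on $Y$. The
structure sheaf of a smooth subvariety $L$ of codimension two has $c_1=0$ and
$c_2=-[L]$ \cite[Example~15.3.1]{Fulton}. Theorem~\ref{thm:line} gives
$\cV_v^\vee=-[\cO_{L_v}]$ in $K$-theory, so
$c_2(\cV_v)=c_2(\cV_v^\vee)=[L_v]$.
\end{proof}

\section{The basis of integral cohomology}\label{sec:basis}

The following lemma is a consequence of the theorem of Ito and
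Nakajima~\cite{IN} that the $\cR_\chi$ form a basis of the $K$-theory of $Y$.
The graphs $K_\chi(w)$ give a direct proof.

\begin{lemma}\label{lem:span}
The tautological line bundles generate $\Pic(Y)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the subgroup that they generate. Multiplication by a
squarefree monomial $s$ is a map $\cR_{\chi'}\to\cR_\chi$ for a suitable
$\chi'$, given on $U_\tau$ by the function $s\,r_{\chi',\tau}/r_{\chi,\tau}$.
It vanishes along $D_w$ exactly when $s\notin K_\chi(w)$. It is a factor of
multiplication by $t$, so its zero divisor is at most \eqref{eq:divt}.
Subtracting the zero divisor from \eqref{eq:divt} shows that $\Lambda$
contains the class of
\[
H_\chi(s)=\sum_{w\,:\,s\in K_\chi(w)}D_w .
\]
It suffices to deduce that $D_v\in\Lambda$ for every vertex $v$. Note that if
$w_1=0$, then multiplication by $x^{|A|}$ preserves $P_\chi(w)$, so
$K_\chi(w)$ is a cone with apex $x$; similarly for $y$ and $z$.

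If $v$ is interior, let $\chi$ mark $v$. The coefficient of $D_w$ in
$\sum_s(-1)^{\deg s}H_\chi(s)$ is
$1-\#\{\text{nodes}\}+\#\{\text{links}\}$, computed in $K_\chi(w)$. By
Lemma~\ref{lem:vertex}, this divisor is $D_v$.

If $v$ lies strictly between $e_1$ and $e_2$, let $\chi$ mark an interior edge
at $v$. The terms of its ratio are coprime and have equal $v$-degree, so one
is divisible by $x$ and the other by $y$. Consider
\[
H_\chi(x)+H_\chi(y)-H_\chi(xy)-H_\chi(1).
\]
The coefficient of $D_v$ is $1$, since a graph that is a cone with apex $z$
has no link $xy$. At any other vertex $w$ of the side $e_1e_2$, exactly one of
$x,y$ is a node of $K_\chi(w)$ by Lemma~\ref{lem:min}(iv), so the coefficient
is $0$. On the other two sides the graph is a cone with apex $x$ or $y$, and
the coefficient is again $0$. The divisor is thus $D_v$ plus a combination of
compact divisors, so $D_v\in\Lambda$. The other sides are symmetric.

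Finally, for any $\chi$, the divisor $H_\chi(1)-H_\chi(x)$ has coefficient $1$
at $e_1$, where the graph is the link $yz$, and coefficient $0$ at $e_2$ and
$e_3$. So $D_{e_1}\in\Lambda$, and likewise for the other corners.
\end{proof}

We also use the standard topology of a smooth toric variety that is projective
over an affine one (see \cite[\S\S2--3]{HS} and
\cite[Example~19.1.11]{Fulton}). A general one-parameter subgroup in the
positive octant paves $Y$ by affine spaces, one for each triangle. Hence
$H^*(Y,\Z)$ is free of rank $|A|$ and lies in even degrees, and
$c_1\colon\Pic(Y)\to H^2(Y,\Z)$ is an isomorphism. Also, $Y$ has the homotopy
type of the projective fibre $\varphi^{-1}(0)$. Hence $H^6(Y,\Z)=0$, and the
two-dimensional components of this fibre, namely the $D_v$ with $v$ interior,
form a basis of $H_4(Y,\Z)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The recipe can be carried out by Proposition~\ref{prop:recipe}, and part (i)
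is Proposition~\ref{prop:once}. Since $H^4(Y,\Z)=\Hom(H_4(Y,\Z),\Z)$,
Corollary~\ref{cor:dual} gives part (iii). It also gives the relations in
part (ii).

The relation $\det\cE_v\cong\det\cF_v$ contains $\cR_{\psi_v}$ exactly once,
and by Lemma~\ref{lem:vertex} it contains no $\cR_{\psi_w}$ with $w\neq v$. So
these relations eliminate all the $\cR_{\psi_v}$ from the generating set of
Lemma~\ref{lem:span}. There remain $|A|-1-b_4(Y)=b_2(Y)$ bundles indexed by
nontrivial characters. They generate the free Abelian group
$\Pic(Y)\cong H^2(Y,\Z)$ of rank $b_2(Y)$, so they form a basis, and there are
no further relations. This proves (ii) and (iv).
\end{proof}

\begin{remark}
By Proposition~\ref{prop:recipe}, there is a choice of $\psi_v$ exactly when
the monomial curve $\Spec B_v$ is not a complete intersection. The class
$c_2(\cV_v)=[L_v]$ does not depend on that choice.
\end{remark}

\end{document}
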